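# Lyapunov Exponents and the H-Theorem for a Gas of Hard Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reduced distribution functions are believed to behave irreversibly because of the way the unstable directions in phase space project onto the variables that are retained. For a gas these directions are not known explicitly. Here we show that, for any number $N$ of sufficiently small hard spheres in a periodic box, they are almost everywhere in general position. They obey no algebraic relation beyond those imposed by the conservation laws and the symplectic structure. An $H$-theorem with an exact rate follows. For an ensemble initially confined to a ball of radius $\epsilon$, the $H$ function of the $k$-particle distribution in $d$ dimensions decreases at a rate equal to the sum of the $2dk$ largest Lyapunov exponents, up to the time $\lambda_1^{-1}\ln(1/\epsilon)$.

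## 1. Introduction

The mechanical explanation of irreversibility in gases rests on two old ideas. One is Boltzmann's: what changes irreversibly is the $H$ function of a reduced distribution, rather than that of the whole ensemble. The other is Krylov's: the change is driven by the exponential instability of collisions [1].

Dorfman [2] joined the two for simple maps (see also [3]). He derived an $H$-theorem for the baker's map by projecting the Liouville distribution onto the unstable direction, and he found similar behavior for the Arnold cat map on the computer. He conjectured that all one needs is a projection that is not orthogonal to the unstable directions. He left realistic systems as an open problem, observing that for a gas we do not know where these directions lie.

Much has been learned since. Hard spheres on a torus are hyperbolic and ergodic [4–6], but these properties say nothing about how the unstable directions are distributed among the particles. Projections of stationary states have been studied for coupled cat maps [7] and planar billiards [8]. A linear growth of entropy, at a rate set by the Lyapunov exponents, has been proposed and seen numerically in several settings [9–12].

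The closest theorems concern entanglement under quadratic Hamiltonians [13–15]. In particular, Bianchi, Hackl and Yokomizo [14] showed that the entropy of a *generic* subsystem with $n$ degrees of freedom grows at the sum of the $2n$ largest exponents. The particles of a gas are given subsystems, however, and cannot be moved into general position. To our knowledge, no such law has been proved for them.

In this article we prove it for hard spheres, with no stochastic assumption and with $N$ and the diameter held fixed. The main step is to show that the stable and unstable directions satisfy no accidental algebraic relation. This establishes, in a strong form, the geometric property on which Dorfman's picture depends.

Section 2 describes the model, states the two theorems, and lists the facts we take from the theory of billiards. Section 3 proves the theorem on general position, and Section 4 derives the $H$-theorem from it. Section 5 closes with some remarks on what remains open.

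## 2. Dynamical Systems Theory and the Hard Sphere Gas

### 2.1 Lyapunov Exponents

We take $N\ge2$ spheres of unit mass and diameter $\sigma$ on the unit torus of dimension $d\ge2$. A point of $\Gamma$-space is $X=(q,v)$, with $q=(q_1,\dots,q_N)$ and $v=(v_1,\dots,v_N)$, and it moves to $X_t=S_tX$. We denote by $\mathcal E$ the shell $\sum v_i=0$, $|v|=1$, and by $\mu$ the normalized microcanonical measure on it.

Let $\mathcal N_v\subset\mathbb R^{dN}$ be spanned by $v$ and the uniform displacements $(a,\dots,a)$. Its orthogonal complement $\mathcal M_v$ has dimension $m=d(N-1)-1$. The tangent space of $\Gamma$-space splits invariantly as

$$\mathbb R^{2dN}=(\mathcal N_v\times\mathcal N_v)\oplus V_v,\qquad V_v=\mathcal M_v\times\mathcal M_v. \tag{1}$$

On the first summand, which comes from the conservation laws, $DS_t$ grows at most linearly. The second carries the nonzero Lyapunov exponents. We list all the exponents, with multiplicity, as $\lambda_1\ge\dots\ge\lambda_{2dN}$. They are constant almost everywhere, and $\lambda_i=-\lambda_{2dN+1-i}$, since the flow preserves the symplectic form $\omega$.

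By Oseledets' theorem the tangent space at almost every $X$ is a sum of invariant subspaces, one for each distinct exponent. We collect them in the operator $A(X)$ that multiplies each subspace by its exponent. This operator vanishes on $\mathcal N_v\times\mathcal N_v$. On $V_v$ it belongs to the Lie algebra $\mathfrak{sp}(V_v)$ and is diagonalizable, with the given eigenvalues. The operators with these properties form a single orbit $\mathcal O_v$ of the symplectic group of $V_v$. Our first result is that no further algebraic restriction holds.

**General position theorem.** *For every $N,d\ge2$ there is a $\sigma_0>0$ such that the following holds for $0<\sigma<\sigma_0$. Let $P(q,v,A)$ be a real polynomial, the positions being lifted to $\mathbb R^{dN}$. Suppose $P$ is nonzero for some $q$, some $v$ on the shell, and some $A\in\mathcal O_v$. Then $P(X,A(X))\ne0$ for $\mu$-almost every $X$.*

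### 2.2 Reduced Distribution Functions

Consider the ensemble that is initially uniform on the ball of radius $\epsilon$ in $\Gamma$-space about a point $X\in\mathcal E$. Let $\pi$ be the projection onto the positions and velocities of $k$ chosen spheres. Let $f_k(t)$ be the density of the projected ensemble at time $t$, and put

$$H_k(t)=\int f_k(t)\ln f_k(t),\qquad \Lambda_k=\lambda_1+\lambda_2+\dots+\lambda_{2dk}. \tag{2}$$

**$H$-theorem.** *Let $0<\sigma<\sigma_0$ and $1\le k<N$. Fix $\kappa>\lambda_1$ and $\delta>0$. As $t\to\infty$ through the integers,*

$$\mu\Big\{X:\ \big|H_k(0)-H_k(t)-\Lambda_kt\big|\le\delta t\ \text{ for all }\epsilon\le e^{-\kappa t}\Big\}\longrightarrow1. \tag{3}$$

Thus Boltzmann's own $H$ function, the case $k=1$, decreases at the rate $\lambda_1+\dots+\lambda_{2d}$. All the rates are positive, and $\Lambda_k=\Lambda_{N-k}$. For $k=\lfloor N/2\rfloor$ the rate is the sum of all the positive exponents, which is the Kolmogorov–Sinai entropy [16].

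Hyperbolicity and mixing cannot by themselves give Eq. (3). Two uncoupled cat maps have both properties, yet the $H$ function of either map is constant in time.

### 2.3 Sufficient Trajectories

When the center of mass is removed, the gas becomes a billiard in $\mathcal Q=\{q\in\mathbb R^{dN}:\sum q_i=0\}$ with a periodic array of cylindrical scatterers. For a pair $e=\{i,j\}$, let $B_e$ be the $d$-dimensional space of vectors with $q_i=-q_j$ and all other components zero. Let $\Pi_e$ be the orthogonal projection onto it. The cylinders of type $e$ are

$$|\Pi_eq-c|\le\rho,\qquad \rho=\sigma/\sqrt2, \tag{4}$$

where the center $c$ runs over a lattice in $B_e$. Note that $B_e\cap B_{e'}=0$ for $e\neq e'$.

We write $y$ for a collision point, including its velocity, and $T$ for the map to the next collision. Grazing and multiple collisions are called singularities. A trajectory segment without them is called regular.

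Suppose a regular segment has successive velocities $w_0,\dots,w_n$, colliding pairs $e_l$, and reflections $g_l$. A vector $\xi_0\in\mathcal Q$ is *neutral* if the vectors $\xi_l=g_l\xi_{l-1}$ satisfy $\Pi_{e_l}\xi_{l-1}\parallel\Pi_{e_l}w_{l-1}$ for every $l$. The segment is *sufficient* if the only neutral vectors are the multiples of $w_0$. This depends only on the pairs and the velocities, and it is an open condition on the velocities. A point whose trajectory contains such a segment is also called sufficient.

We use four known facts, all valid for small $\sigma$.

1) Modulo the lattice, $T$ is ergodic and has no zero exponent. Almost every point is sufficient, and the Chernov–Sinai Ansatz holds [4–6]. Almost every $y$ lies on a local stable manifold [16]. This is a connected manifold on which all $T^n$, $n>0$, are smooth, and whose arcs they shrink to zero diameter. Local unstable manifolds are defined with $n<0$.

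2) Call a measurable function of $y$ a *Hopf function* if, outside a null set, it takes equal values at any two points of the same local stable or unstable manifold. If $y$ is sufficient and its trajectory has at most one simple singularity, then every Hopf function is almost everywhere constant near $y$. This is the local ergodic theorem in its zig-zag form, in which nearby points are joined by chains of such manifolds [17–19]. Its global hypothesis is the Ansatz in 1).

3) The points with any other singular trajectory lie in a countable union of submanifolds of codimension two. Removing them does not disconnect a connected open set ([5], Propositions 2.16 and 2.17).

4) For bounded velocities, the number of collisions in unit time is bounded [20].

## 3. The Directions of the Stable and Unstable Manifolds

We attach to each free flight the set of all algebraic relations satisfied by its operator $A$. A Hopf argument shows that this set does not change across a grazing collision. The relations must therefore be invariant under many reflections, and these force invariance under the whole symplectic group. The use of a minimal algebraic variety in this way is familiar from products of random matrices [21]. Here the singularities take the place of the randomness.

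### 3.1 Flights and Algebraic Relations

The oriented lines in $\mathcal Q$ form the symplectic manifold

$$\mathcal L=\{(q,v)\in\mathcal Q\times\mathcal Q:\ |v|=1,\ q\cdot v=0\},$$

of dimension $2m$. We identify its tangent space with $V_v$ by dropping the component of $\delta q$ along $v$. The pairs $z=(\ell,A)$, with $\ell\in\mathcal L$ and $A\in\mathcal O_v$, form a real algebraic set $\mathcal O$, which is also a connected analytic manifold.

A free flight determines a point of $\mathcal O$. We take its line, and we carry $A(X)$ by free motion to the base point of that line. Let $z^-(y)$ and $z^+(y)$ belong to the flights entering and leaving $y$.

Reflection in a cylinder is an analytic map $R$ of the lines that cross its interior and are not parallel to its axis. It acts on $\mathcal O$ by

$$\hat R(\ell,A)=(R\ell,\ DR\,A\,DR^{-1}). \tag{5}$$

The invariance of the Oseledets spaces gives $z^+(y)=\hat Rz^-(y)$ and $z^-(Ty)=z^+(y)$.

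Let $K$ be a countable real closed subfield of $\mathbb R$ containing $\sigma$, the exponents, and the coefficients of the polynomial in the theorem. The maps $\hat R$ are semialgebraic over $K$. For $z\in\mathcal O$, let $I(z)$ be the ideal of polynomials over $K$ that vanish at $z$, and let $Z(z)\subset\mathcal O$ be its real zero set. Ideals are finitely generated, so only countably many occur. We need two elementary properties [22].

a) A set that is semialgebraic over $K$ and contains $z$ contains a neighborhood of $z$ in $Z(z)$. Indeed, each polynomial in its description either vanishes on all of $Z(z)$ or keeps a strict sign near $z$.

b) Choose a transcendence basis over $K$ among the coordinates of $z$. The other coordinates are simple roots of their minimal polynomials. Near $z$ these polynomials cut out $Z(z)$ as an analytic graph over the basis. Its dimension is thus the transcendence degree of $z$.

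For almost every flight the line $\ell$ has transcendence degree $2m$, so the basis can be chosen to include local coordinates on $\mathcal L$. Then $z$ lies in a *sheet*. By this we mean an open piece of $Z(z)$ that is a graph over the product of two rational boxes, one in the coordinates on $\mathcal L$ and one in the remaining basis coordinates. We call the first box its base. There are only countably many sheets.

### 3.2 The Hopf Argument

We claim that $I(z^+(y))$ and $I(z^-(y))$ are Hopf functions.

Label each $y$ by the ideal and a sheet of $z^+(y)$. There are countably many labels. We can therefore choose finitely many disjoint compact sets, on each of which the label is constant, whose union with their lattice translates is a set $D$ of normalized measure greater than $1/2$. Any sufficiently short arc with both ends in $D$ then has the same label at its ends, and its outgoing lines stay in the base of the corresponding sheet.

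By Birkhoff's theorem almost every point visits $D$ with frequency greater than $1/2$, in both directions of time. Let $y$ and $y'$ be two such points, joined by an arc $\gamma$ in a local stable manifold. There are arbitrarily large $n$ for which $T^ny$ and $T^ny'$ both lie in $D$. Choose one for which $T^n\gamma$ is short.

The points $z^+(T^ny)$ and $z^+(T^ny')$ now have the same ideal. They are joined by a path in their common sheet, lying over the lines of $T^n\gamma$. All points of $\gamma$ have the same future collisions. Hence one fixed composition $\Psi$ of maps $\hat R^{-1}$ is analytic near this path and carries its ends to $z^+(y)$ and $z^+(y')$.

Suppose $P\in I(z^+(y))$. By a), the function $P\circ\Psi$ vanishes on the sheet near the first end of the path. By analytic continuation it vanishes at the second end, so $P\in I(z^+(y'))$. Exchanging $y$ and $y'$ shows that the two ideals are equal.

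One more factor $\hat R^{-1}$ gives the same conclusion for $z^-$. Taking $n$ negative gives it for unstable manifolds. No continuity of $A$ has been used.

### 3.3 A Pencil of Sufficient Trajectories

We next show that, for small $\sigma$, there is a connected open set $U$ of collision points, each with a regular sufficient segment in its immediate past, from which many cylinders can be grazed. Precisely, for every pair $e$ there is a finite set $G_e\subset B_e$ of centers such that:

i) No nonzero polynomial on $B_e$ of degree at most four vanishes on $G_e$.

ii) For each $c\in G_e$, some flight leaving $U$ grazes the cylinder with center $c$ before meeting any other cylinder.

We begin by shrinking the cylinders to their axes, as in the point billiards of Refs. [23, 24]. A *point trajectory* is a broken line that starts at a point $p_0$ on no axis, has vertices $p_1,\dots,p_n$, and ends in a ray. Each vertex lies on exactly one axis, of type $e_l$ and center $c_l$, and no other axis is met up to $p_n$. The successive unit directions satisfy $0\ne w_l-w_{l-1}\in B_{e_l}$.

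Keep $p_0$ fixed, regard $v=w_n$ as a parameter, and consider the equations

$$\Pi_{e_l}p_l-c_l=\rho\,\frac{w_l-w_{l-1}}{|w_l-w_{l-1}|},\qquad(1-\Pi_{e_l})(w_l-w_{l-1})=0, \tag{6}$$

for $1\le l\le n$, where $w_{l-1}$ is the direction of $p_l-p_{l-1}$. For $\rho>0$ these are the laws of elastic reflection. For $\rho=0$ they say that the vertices form a critical point, on the product of the axes, of

$$W=\sum_{l=1}^n|p_l-p_{l-1}|-v\cdot p_n. \tag{7}$$

The Hessian of $W$ is a sum of squares. It vanishes only if every $\delta p_l-\delta p_{l-1}$ is parallel to $w_{l-1}$. Since $\delta p_0=0$ and $\Pi_{e_l}w_{l-1}\ne0$, this forces $\delta p_1=\dots=\delta p_n=0$.

The implicit function theorem therefore solves Eq. (6) analytically in $(v,\rho)$. The solution is defined for $v$ in a fixed neighborhood of $w_n$ and for small $\rho$. For $\rho>0$ it is a regular trajectory of the gas.

Let $p(v)$ be the last vertex when $\rho=0$. Differentiating the critical point equations shows that $\delta v\cdot Dp\,\delta v$ equals the Hessian of $W$ evaluated on the displacement of the vertices. It is thus nonnegative. It follows that $(v,t)\mapsto p(v)+tv$ is a local diffeomorphism for $t>0$.

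These rays can be aimed, in the following sense. *Given a pair $e$, a nonempty open set $\Omega$ of admissible directions, and a time $t_0$, there is a $v\in\Omega$ whose ray first meets the axes after $t_0$, at a point lying on an axis of type $e$ and on no other.*

To see this, shrink $\Omega$ so that $Dp$ is bounded and all the $\Pi_{e'}v$ are bounded away from zero. The directions whose rays meet a given axis of type $e'$ form a submanifold of codimension $d-1$. If the meeting time is $t$, its tangent space is

$$\{\delta v\perp v:\ \Pi_{e'}(\delta v+t^{-1}Dp\,\delta v)\parallel\Pi_{e'}v\}. \tag{8}$$

Only finitely many axes can be met up to time $t_0$, so by shrinking $\Omega$ again we avoid them all.

We may suppose $t_0$ large. The space (8) is then close to the orthogonal complement of $B_{e'}\cap v^\perp$, which is different for different pairs. Two of these submanifolds with different types therefore intersect in a set of measure zero in each.

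Finally, the rays cover an open cone outside a bounded set. Indeed, for a distant point $q$ of a suitable cone, the equation $v=(q-p(v))/|q-p(v)|$ is solved by contraction. So some ray meets an axis of type $e$. Moving within the submanifold of that axis, we can avoid the countably many submanifolds of other types. This proves the assertion.

We use the assertion twice. First, take the pairs and velocities of any regular sufficient segment, which exists by 1). Start with $n=0$ and $p(v)=p_0$. At each step, aim at an axis of the prescribed type, with $\Omega$ a small neighborhood of the current direction, and then reflect in the prescribed hyperplane. We obtain a point trajectory whose velocities are as close as we please to the prescribed ones. It is therefore sufficient, and so are the solutions of Eq. (6) for $v$ in a small connected neighborhood of $w_n$ and small $\rho$.

Second, apply the assertion within this neighborhood, letting $t_0\to\infty$ and letting $\Omega$ shrink to an arbitrary direction. The centers of type $e$ that are met first then go to infinity in every direction of an open cone of $B_e$. If a polynomial vanishes at all of them, its leading homogeneous part vanishes on that cone, so the polynomial is zero. We can thus select a finite set $G_e$ satisfying i).

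Now let $\rho>0$ be small. For each of the finitely many chosen axes, the local diffeomorphism above persists, so some ray near the chosen one still meets the axis. A ray with a fixed nearby direction, chosen off the submanifold of that axis, misses the cylinder. Between the two there is a grazing ray, and it meets no other cylinder earlier.

The last collision points of the solutions of Eq. (6) form a connected set. We take for $U$ a connected open neighborhood of it in which the last $n$ collisions remain regular and sufficient. Property ii) holds. This construction, together with the facts of Section 2.3, fixes $\sigma_0$.

### 3.4 Grazing Collisions

By facts 2) and 3) and Section 3.2, the ideal $I(z^+(y))$ equals one fixed ideal $I$ almost everywhere on $U$. Let $Z$ be its zero set.

Fix $c\in G_e$, and let $R$ be the reflection in the corresponding cylinder. For a line $(q,v)$ write

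$$u=\Pi_ev,\qquad \Pi_eq-c=\beta+su,\qquad\beta\perp u. \tag{9}$$

Then $b=|\beta|$ is the impact parameter and $L=b|u|$ is the relative angular momentum.

The points of $U$ with $b=\rho$ form a hypersurface. By ii) and 3) it contains a point $y_0$ whose flight grazes this cylinder and whose trajectory has no other singularity. Let $y_1$ be the next collision point after the grazing. It exists because, by the recurrence of linear motion on a torus, a line that crosses the interior of one cylinder goes on to cross others.

The point $y_1$ is sufficient and has a single singularity. By 2), the ideal $I(z^-(y))$ is almost everywhere constant near $y_1$. Flights that start near $y_0$ and miss the cylinder arrive near $y_1$ unchanged, so this constant is $I$. Flights that start near $y_0$ and hit the cylinder are only slightly deflected, and they also arrive near $y_1$. We thus obtain points $z$ and $z'$ with

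$$I(z)=I(\hat Rz)=I(z')=I,\qquad b(z)<\rho<b(z'). \tag{10}$$

Let $h=2\sqrt{\rho^2-b^2}$ and $\tau=h/|u|$. The square $\tau^2$ is a rational function over $K$. The map $\hat R$ is rational in $z$ and $\tau$, with denominators that are powers of $|u|^2$ and $\tau$.

The number $\tau(z)$ does not belong to the field $K(z)$. If it did, an identity $P_2^2\tau^2=P_1^2$ would hold at $z$ with $P_2(z)\ne0$. It would then hold at $z'$ with $P_2(z')\ne0$, which is impossible since $\tau^2<0$ there.

For $P\in I$, write $P\circ\hat R=P_3+\tau P_4$ with $P_3$ and $P_4$ rational. By Eq. (10) and what we have just shown, both vanish at $z$, and hence on $Z$. Thus $\hat R$ maps the part of $Z$ on which it is defined into $Z$. In particular,

$$P(\hat R^nz)=0\qquad\text{for all }P\in I\text{ and }n\ge0. \tag{11}$$

To exploit Eq. (11) we decompose the reflection. It first advances the relative position by the chord $h$ along $u$, from the point of entry to the point of exit. It then rotates the relative position and velocity in their common plane through the angle $\theta=-2\arccos(b/\rho)$, which brings the point of exit back to the point of entry.

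These two motions are the Hamiltonian flows of $|u|$ and $L$. They commute with each other and with free motion, and they preserve $b$. Let $\Phi_{\phi,a}$ denote rotation through a constant angle $\phi$ combined with a constant advance $a$. Let $\Xi_F$ denote the Hamiltonian vector field of $F$. Since

$$\frac{d\theta}{db}=\frac{h}{\rho^2-b^2},\qquad \frac{dh}{db}=-b\,\frac{d\theta}{db},\qquad \Xi_L-b\,\Xi_{|u|}=|u|\,\Xi_b,$$

the chain rule gives

$$DR^n=D\Phi_{n\theta,nh}\,\big(1+nh|u|\,\Theta_c\big),\qquad\Theta_c=\frac{\Xi_b\otimes db}{\rho^2-b^2},\qquad\Theta_c^2=0. \tag{12}$$

Let $\hat\Phi$ act on $\mathcal O$ as in Eq. (5), and for our point $z=(\ell,A)$ define

$$g(\phi,t)=P\Big(\hat\Phi_{\phi,th}\big(\ell,\ (1+th|u|\Theta_c)\,A\,(1-th|u|\Theta_c)\big)\Big).$$

This is a trigonometric polynomial in $\phi$ and an ordinary polynomial in $t$. Equation (11) says that $g(n\theta,n)=0$ for all $n\ge0$. The ratio $\theta/\pi$ is irrational, because $b$ is transcendental over $K$. The sequences $n^je^{iln\theta}$ are therefore linearly independent, and $g$ vanishes identically.

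Differentiating $g$ with respect to $t$ at the origin, we find $Y_cP(z)=0$, where

$$Y_c=\hat\Xi_{|u|^2/2}+|u|^2\,\mathrm{ad}\,\Theta_c. \tag{13}$$

Here the first term is the lift of $\Xi_{|u|^2/2}$ to $\mathcal O$. The second is the vector field that fixes $\ell$ and moves $A$ with velocity $|u|^2[\Theta_c,A]$.

The field $Y_c$ is rational over $K$. Hence $Y_cP$ vanishes on $Z$ wherever it is defined. By b), $Y_c$ is tangent to $Z$ near *every* point whose ideal is $I$, whether or not its line comes close to the cylinder.

### 3.5 The Symplectic Group

Fix a point $z=(\ell,A)$ with ideal $I$. Near $z$, the part of $Z$ lying over $\ell$ is a manifold. The elements $\Theta\in\mathfrak{sp}(V_v)$ for which $\mathrm{ad}\,\Theta$ is tangent to this manifold near $z$ form a Lie algebra $\mathfrak h$. The first term of Eq. (13) is the same for all centers of one type. Therefore

$$\Theta_c-\Theta_{c'}\in\mathfrak h\qquad\text{for }c,c'\in G_e. \tag{14}$$

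We identify $\mathfrak{sp}(V_v)$ with the symmetric square of $V_v$, writing $\eta^2$ for the operator $\eta\otimes\omega(\eta,\cdot)$. From Eq. (9) one finds $\Xi_{b^2/2}=-(s\beta,\beta)$. Thus

$$\Theta_c=\frac{\eta^2}{|\beta|^2(\rho^2-|\beta|^2)},\qquad\eta=(s\beta,\beta). \tag{15}$$

For fixed $\ell$, the map $c\mapsto(\beta,s)$ is an affine isomorphism of $B_e$ onto $(B_e\cap v^\perp)\times\mathbb R$.

Let $\chi$ be a linear functional vanishing on $\mathfrak h$. By Eq. (14), $\chi(\Theta_c)$ has a constant value $\chi_0$ on $G_e$. Hence

$$\chi(\eta^2)-\chi_0|\beta|^2(\rho^2-|\beta|^2)$$

vanishes on $G_e$. It is a polynomial in $c$ of degree at most four, so by i) it vanishes identically. Its first term is quadratic in $\beta$. The term $|\beta|^4$ therefore forces $\chi_0=0$, and then $\chi(\eta^2)=0$. We conclude that

$$(s\beta,\beta)^2\in\mathfrak h\qquad\text{for all pairs }e,\text{ all }\beta\in B_e\cap v^\perp,\text{ and all }s\in\mathbb R. \tag{16}$$

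Because $\ell$ has maximal transcendence degree, the velocities $v_i$ are distinct. Moreover, no three of them are collinear or form a right angle.

The vectors in Eq. (16) span $V_v$. Indeed, suppose $\xi\in\mathcal Q$ is orthogonal to all the $\beta$. Then $\xi_i-\xi_j=\alpha_{ij}(v_i-v_j)$ for every pair. Adding these equations around a triangle shows that the three coefficients are equal. So all the coefficients are equal, and $\xi$ is a multiple of $v$.

Any two nonzero vectors in Eq. (16) can also be joined by a chain of such vectors in which consecutive members have nonzero symplectic product. That product is $(s-s')\,\beta\cdot\beta'$, and $s$ is free. Two nonzero vectors $\beta$ belonging to the same pair are both non-orthogonal to a third. Pairs with a common sphere possess non-orthogonal vectors $\beta$, by the absence of right angles.

The remaining step is the usual one for groups generated by transvections [25]. The bracket of $\eta\eta'$ with $\zeta^2$ is a fixed nonzero multiple of

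$$\omega(\eta,\zeta)\,\eta'\zeta+\omega(\eta',\zeta)\,\eta\zeta.$$

Along a shortest chain $\eta_0,\eta_1,\dots$, taking brackets with $\eta_1^2,\eta_2^2,\dots$ shows in turn that $\eta_0\eta_1,\eta_0\eta_2,\dots$ lie in $\mathfrak h$. Such products span the symmetric square. Thus $\mathfrak h=\mathfrak{sp}(V_v)$.

Near $z$, then, $Z$ projects submersively onto $\mathcal L$ and is tangent to the whole of $\mathcal O_v$. So it is open in $\mathcal O$. By b), the transcendence degree of $z^+(y)$ equals $\dim\mathcal O$ almost everywhere on $U$.

This degree is unchanged by lattice translations. It is also unchanged by $T$, since $\hat R$ and its inverse are algebraic over $K$. By ergodicity it equals $\dim\mathcal O$ for almost every $y$. For such $y$, a polynomial over $K$ vanishing at $z^+(y)$ vanishes on an open subset of $\mathcal O$, and therefore on all of $\mathcal O$.

Finally, express the polynomial $P$ of the theorem in terms of $z$, the time along the flight, and the center of mass. It is a polynomial in the last two, and at least one of its coefficients is not identically zero on $\mathcal O$. That coefficient is nonzero on almost every flight. Hence $P(X,A(X))\ne0$ almost everywhere, and the general position theorem is proved.

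## 4. The Dynamical Origin of the H-Theorem

### 4.1 The Projection onto k Particles

Put $\nu=2dk$. By a *fast space* we mean the sum $F$ of the Oseledets spaces whose exponents are at least some given value. We claim that for almost every $X$ and every fast space,

$$\operatorname{rank}\pi|_F=\min(\dim F,\nu). \tag{17}$$

Suppose first that all the exponents in $F$ are positive. The spectral projection onto $F$ is a polynomial in $A$. Failure of Eq. (17) is therefore the vanishing of a polynomial, namely a sum of squares of minors. By the general position theorem, one example in which Eq. (17) holds is enough. Every isotropic subspace of $V_v$ of the right dimension is the fast space of some element of $\mathcal O_v$, so we need only find such a subspace.

Take distinct velocities, and let $\mathcal M'\subset\mathcal M_v$ consist of the vectors that vanish on the $k$ chosen spheres. Its dimension is $j=m-dk$ if $k\le N-2$, and $j=0$ if $k=N-1$.

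The graph of a symmetric operator on $\mathcal M_v$ is an isotropic subspace of dimension $m$. The kernel of $\pi$ on this graph is isomorphic to the kernel of the block that maps $\mathcal M'$ to its orthogonal complement. That block is an arbitrary $(m-j)\times j$ matrix. We can therefore make the rank of $\pi$ on the graph equal to

$$m-\max(0,2j-m)=\min(m,\nu).$$

Suitable subspaces of the graph provide the examples of lower dimension.

Any other fast space $F$ is the symplectic complement of a fast space $F'$ of the kind just treated, or of $F'=0$. Let $\pi'$ be the projection onto the other $N-k$ spheres. By symplectic duality, the codimension of $\pi F$ equals $\dim(F'\cap\ker\pi')$. The first case, applied to $\pi'$, shows that this is

$$\max(0,\ \dim F'-2dN+\nu)=\max(0,\ \nu-\dim F).$$

This completes the proof of Eq. (17).

Equation (17) is the property called for in Ref. [2]. The projection onto any group of particles sees the unstable directions as fully as the dimensions allow.

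### 4.2 The Stretching of Projected Volumes

Let $a(X)$ be the supremum of the radii $a\le1$ such that $S_1$ is smooth on the ball of radius $a$ about $X$, with first and second derivatives bounded by $1/a$. By fact 4), this function is semialgebraic on a fundamental domain. It is positive almost everywhere on $\mathcal E$. The Łojasiewicz inequality [22] then shows that $\ln a$ is integrable.

The theorems of Birkhoff and Oseledets now give the following bounds. For almost every $X$, every $\delta>0$, all large $t$, and all integers $0\le i\le j\le t$,

$$a(X_j)\ge e^{-\delta t},\qquad \big\|\wedge^\alpha DS_{j-i}(X_i)\big\|\le e^{(\lambda_1+\dots+\lambda_\alpha)(j-i)+\delta t}. \tag{18}$$

Here $\wedge^\alpha$ denotes the exterior power. We define the projected stretching factor by

$$J_t(X)=\big\|\wedge^\nu\big(\pi DS_t(X)\big)\big\|. \tag{19}$$

Equation (18) gives $J_t\le e^{(\Lambda_k+\delta)t}$.

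For a lower bound we use Eq. (17). At almost every $X$ we can choose vectors $\zeta_1,\dots,\zeta_\nu$ with linearly independent projections, each $\zeta_i$ lying in the fast space belonging to $\lambda_i$. The length of $DS_{-t}\zeta_i$ is at most $e^{-\lambda_it+o(t)}$. The map $\pi DS_t(X_{-t})$ sends these vectors to the fixed independent vectors $\pi\zeta_i$. Therefore $J_t(X_{-t})\ge e^{\Lambda_kt-o(t)}$.

Since $\mu$ is invariant, the two bounds show that

$$t^{-1}\ln J_t\longrightarrow\Lambda_k\qquad\text{in probability}. \tag{20}$$

### 4.3 The H Function

It remains to pass from the tangent space to the actual ensemble. The image of the ball need not be close to an ellipsoid in its thinnest directions. We therefore compare Jacobians instead, using a perturbation estimate of the kind found in Ref. [26].

Write $\kappa=\lambda_1+2\gamma$. We may assume $(\nu+2)\delta<\gamma/2$. Let $t$ be large, and let $X$ satisfy Eq. (18) together with $|\ln J_t-\Lambda_kt|\le\delta t/2$. The measure of the set of such $X$ tends to one. Let $\epsilon\le e^{-\kappa t}$.

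Take two points $Y,Y'$ within $2\epsilon$ of $X$. As long as $Y_j$ and $Y'_j$ remain within $e^{-\gamma t}$ of $X_j$, we have

$$Y_{j+1}-Y'_{j+1}=M_j(Y_j-Y'_j),\qquad\|M_j-DS_1(X_j)\|\le e^{-(\gamma-\delta)t}. \tag{21}$$

Here $M_j$ is the average of $DS_1$ over the segment from $Y'_j$ to $Y_j$.

For $\alpha=1$ or $\nu$, expand the product of the $\wedge^\alpha M_i$ in the differences $\wedge^\alpha M_i-\wedge^\alpha DS_1(X_i)$. Each difference has norm at most $Ce^{-(\gamma-\alpha\delta)t}$. There are at most $t^l$ terms with $l$ differences, and each contains $l+1$ unperturbed blocks, which are bounded by Eq. (18). Summing over $l\ge1$ gives

$$\big\|\wedge^\alpha(M_{j-1}\cdots M_0)-\wedge^\alpha DS_j(X)\big\|\le e^{(\lambda_1+\dots+\lambda_\alpha)j-\gamma t/2}. \tag{22}$$

With $\alpha=1$ and $Y'=X$ this gives $|Y_j-X_j|\le4\epsilon\,e^{\lambda_1j+\delta t}<e^{-\gamma t}$. By induction on $j$, Eqs. (21) and (22) hold up to time $t$. In particular, the ball is not cut by a singularity.

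Now take $\alpha=\nu$ and $j=t$. Every $\nu\times\nu$ minor of $\pi M_{t-1}\cdots M_0$ differs from the corresponding minor of $\pi DS_t(X)$ by $o(J_t)$, uniformly in $Y$ and $Y'$.

Choose orthonormal coordinates $(x',x'')$ centered at $X$, with $x''$ running over the kernel of $\pi DS_t(X)$. Write $\pi M_{t-1}\cdots M_0=(M',M'')$ accordingly. By Cramer's rule,

$$|\det M'|=J_t\,(1+o(1)),\qquad\|(M')^{-1}M''\|=o(1). \tag{23}$$

When $Y=Y'$, the matrix $(M',M'')$ is the derivative of $\pi S_t$. Equation (23) has two consequences.

First, $\pi S_t$ is one-to-one on each slice $x''=\text{const}$, with Jacobian $J_t(1+o(1))$. Changing variables on each slice and integrating over $x''$ gives $f_k(t)\le C/(\epsilon^\nu J_t)$.

Second, the level sets of $\pi S_t$ have slope $o(1)$ over the variables $x''$. Starting anywhere in the ball of radius $\epsilon$, we can follow the level set to $x''=0$ without leaving the ball of radius $2\epsilon$. The support of $f_k(t)$ thus lies in the image of this one slice, and has volume at most $C\epsilon^\nu J_t$.

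The first bound gives an upper bound on $H_k(t)$. The second, with Jensen's inequality, gives a lower bound. Together they yield $H_k(t)=-\ln(\epsilon^\nu J_t)+O(1)$. By scaling, $H_k(0)=-\nu\ln\epsilon+O(1)$. Therefore

$$H_k(0)-H_k(t)=\ln J_t(X)+O(1), \tag{24}$$

with an error bounded in terms of $N$ and $d$ alone. Equations (20) and (24) prove the $H$-theorem.

## 5. Conclusions

For a gas of hard spheres we have shown that the projection onto any group of particles is in general position with respect to the unstable directions. We have also shown that the entropy of the projected ensemble is produced at a rate given exactly by the Lyapunov spectrum. The mechanism seen in Ref. [2] for the baker and cat maps thus operates in a gas of interacting particles.

Several comments are in order.

1) Nothing changes if the initial ensemble is symmetrized over the labels of the spheres. The function $f_k$ then becomes an average of finitely many densities, to each of which Eq. (3) applies. Its $H$ function differs from the average of theirs by a bounded amount.

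2) Since the full Gibbs entropy is constant, the growth of the reduced entropies is a growth of correlations. By Eq. (3), the mutual information between $k$ spheres and the rest grows at the rate $2\Lambda_k$. For the two halves of the gas this is twice the Kolmogorov–Sinai entropy.

3) The theorem covers a decrease of $H_k$ of order $\ln(1/\epsilon)$, which is the order of its initial value. It stops at the time $\lambda_1^{-1}\ln(1/\epsilon)$, when the ensemble has been stretched to a macroscopic length. We have not treated the later stage, in which the reduced distributions settle to equilibrium. Nor do we claim that $H_k$ decreases at every instant.

4) The threshold $\sigma_0$ depends on $N$, and we have not estimated it. Our results therefore say nothing about the thermodynamic limit or the Boltzmann equation itself. Apart from the facts quoted in Section 2.3, the smallness of $\sigma$ enters only in the construction of Section 3.3. A construction of the set $U$ at fixed density would be the main step toward removing this restriction.
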